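\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{Proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sJ}{\mathsf{J}}

\begin{document}

\title{The Sylvester equation and closed-form solutions:\\
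completeness for the sine-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Sylvester equation $\bK\bM+\bM\bK=\br\,\bs^T$ is known to generate solutions of the sine-Gordon equation through the scalar function $S^{(i,j)}=\bs^T\bK^j(\bI+\bM)^{-1}\bK^i\br$. We prove that it generates all solutions of closed form. Suppose that a local solution is built in finitely many steps from algebraic functions, exponentials, quadratures and solutions of integrable linear systems. Then it is given by $S^{(-1,0)}$, up to the symmetry $\phi(x,t)\mapsto\pi+\phi(x,-t)$. No boundary condition, reality condition or ansatz is imposed. If abelian functions are also admitted, every solution so obtained is of finite type. The proof removes the building steps one at a time, shows that the spectral curve is rational when no abelian function is used, and then recovers $\bK$, $\bM$, $\br$ and $\bs$ from the eigenfunction.

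\vskip 8pt
\noindent{\bf Keywords:} Sylvester equation, sine-Gordon equation, Cauchy matrix approach, closed-form solutions, differential Galois theory

\noindent{\bf PACS:}\quad 02.30.Ik, 05.45.Yv, 02.10.Yn
\end{abstract}

\section{Introduction}\label{sec-1}

The Sylvester equation with a right hand side of rank one,
\begin{equation}
\bK\bM+\bM\bK=\br\,\bs^T,
\label{SE}
\end{equation}
is the algebraic relation behind the Cauchy matrices of soliton theory. When the vectors $\br$ and $\bs$ obey linear dispersion relations, $\bM$ produces exact solutions of nonlinear equations. One of these is the sine-Gordon equation
\begin{equation}
\phi_{xt}=\sin\phi.
\label{SG}
\end{equation}
In this paper we ask whether \eqref{SG} has any solution of closed form that \eqref{SE} misses.

The passage from \eqref{SE} to \eqref{SG} has been made in several ways. Schiebold \cite{S-2002} used the operator method and described the clusters of solitons associated with Jordan blocks. Aktosun, Demontis and van der Mee \cite{ADM-2010} solved the Marchenko equation by matrix triplets. Dimakis, Kanning and M\"uller-Hoissen \cite{DKM-2010} used bidifferential calculus. Xu, Zhang and Zhao \cite{XZZ-2014} carried the Cauchy matrix approach of Nijhoff, Atkinson and Hietarinta \cite{NAH-2009} from lattices to the continuous case. They obtained the Korteweg-de Vries (KdV) system and \eqref{SG} from a single family of functions $S^{(i,j)}$. The approach was later extended to the elliptic KdV system \cite{SZN-2017} and related to the Sato Grassmannian \cite{T-2026}, and sine-Gordon solitons on elliptic backgrounds are constructed in \cite{SF-2026}. All these works construct solutions. The results in the opposite direction that we know of concern solutions of a shape fixed in advance, such as doubly periodic solutions \cite{PS-1989}, abelian solutions \cite{KS-KP,KS-Toda} and similarity solutions \cite{OKSO-2006}.

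Here we fix no shape. We show that the sine-Gordon formula of \cite{XZZ-2014}, together with one discrete symmetry, gives every solution that can be reached from constants by solving algebraic equations and integrable linear systems. This class contains all elementary and Liouvillian functions, and it is closed under substitution into Bessel, Airy and hypergeometric functions. Thus the sufficient condition of \cite{XZZ-2014} becomes a classification. We also show that every solution that is classical in the sense of Painlev\'e and Umemura \cite{U-1990} is of finite type. To our knowledge both results are new, the first one already for elementary solutions.

Sec.\ref{sec-2} gives the definitions and states the two results. Sec.\ref{sec-3} collects the properties of \eqref{SG} that we need. Classical solutions are treated in Sec.\ref{sec-4}, and the Sylvester equation is recovered in Sec.\ref{sec-5}. Sec.\ref{sec-6} makes comparisons with earlier work and Sec.\ref{sec-7} concludes. Three technical points are placed in the Appendix.

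\section{The Sylvester equation and closed-form solutions}\label{sec-2}

\subsection{Solvability and the function $S^{(i,j)}$}

Let $\bK$ be a constant complex $N\times N$ matrix with eigenvalue set $\mathcal E(\bK)$. By Sylvester's theorem (see \cite{BR-1997}), \eqref{SE} has a unique solution $\bM$ exactly when
\begin{equation}
\mathcal E(\bK)\cap\mathcal E(-\bK)=\varnothing.
\label{nonres}
\end{equation}
With constant vectors $\br_0,\bs_0$ we take
\begin{equation}
\br=e^{\xi(\bK)}\br_0,\qquad \bs^T=\bs_0^Te^{\xi(\bK)},\qquad \xi(k)=kx+\frac{t}{4k},
\label{rs}
\end{equation}
and, provided $|\bI+\bM|\not\equiv0$, we put
\[
S^{(i,j)}=\bs^T\bK^j(\bI+\bM)^{-1}\bK^i\br.
\]
It is shown in \cite[Sec.4]{XZZ-2014} that $\phi=-2i\ln(S^{(-1,0)}-1)$ solves \eqref{SG}. We allow $N=0$, in which case $S^{(i,j)}=0$.

\subsection{Closed-form and classical functions}

Fix a bidisc in $\CC^2$, as small as we like, and let $\Omega$ be an algebraic closure of its field of meromorphic functions. The derivations $\partial_x,\partial_t$ extend uniquely to $\Omega$. Their kernels
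\[
\Omega_1=\ker\partial_t,\qquad \Omega_2=\ker\partial_x
\]
are algebraically closed differential fields, and $\Omega_1\cap\Omega_2=\CC$. A bar will denote algebraic closure in $\Omega$.

Consider towers $F_0\subset F_1\subset\cdots\subset F_n\subset\Omega$ of differential fields in which $F_{j+1}$ is generated over $F_j$ by one of the following:
\begin{itemize}
\item[(a)] an algebraic element;
\item[(b)] the entries of an invertible matrix $\bY$ such that $\bY_x\bY^{-1}$ and $\bY_t\bY^{-1}$ have entries in $F_j$;
\item[(c)] the coordinates of a point $\zeta\in\mathcal A(\Omega)$ of a complex abelian variety $\mathcal A$, such that $\omega(\zeta_x),\omega(\zeta_t)\in F_j$ for every holomorphic 1-form $\omega$ on $\mathcal A$.
\end{itemize}
In (c), if $\omega=\sum f_i\,dg_i$ near $\zeta$, then $\omega(\zeta_x)=\sum f_i(\zeta)\,\partial_x(g_i(\zeta))$.

A function is of \emph{closed form} if it lies in a tower with $F_0=\CC$ and steps (a), (b). It is \emph{classical} if steps (c) are also allowed. Step (b) covers the integral of a closed 1-form, and hence $x$, $t$ and logarithms. It also covers $f(g)$, where $g\in F_j$ and $f$ solves a linear ordinary differential equation with rational coefficients. Step (c) covers substitution into elliptic and abelian functions. Clearly $\phi$ belongs to either class if and only if $e^{i\phi}$ does.

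\subsection{Main results}

\begin{Proposition}\label{main-1}
A local holomorphic solution $\phi$ of \eqref{SG} is of closed form if and only if
\begin{equation}
e^{i\phi(x,t)}=\varepsilon\,\bigl(S^{(-1,0)}(x,\varepsilon t)-1\bigr)^2
\label{formula}
\end{equation}
for some $\varepsilon=\pm1$ and some $\bK,\bM,\br,\bs$ that satisfy \eqref{SE}, \eqref{nonres}, \eqref{rs} and $|\bI+\bM|\not\equiv0$. One can choose $\bK$ with a single Jordan block for each eigenvalue, and with $\mathcal E(\bK)$ in an open half plane bounded by a line through $0$.
\end{Proposition}

To state the second result we put
\[
h=e^{i\phi},\qquad p=\frac{h_x}{2h},\qquad h_\pm=\frac12(h\pm h^{-1}),
\]
so that \eqref{SG} becomes
\begin{equation}
2p_t=h_-.
\label{SGh}
\end{equation}
From now on a \emph{solution} is any nonzero $h\in\Omega$ satisfying \eqref{SGh}. This equation is the compatibility condition of
\begin{equation}
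\Psi_x=\bU\Psi,\quad \Psi_t=\bV\Psi,\qquad
\bU=\begin{pmatrix}p&k\\k&-p\end{pmatrix},\quad
\bV=\frac{\bH}{4k},\quad
\bH=\begin{pmatrix}0&h\\h^{-1}&0\end{pmatrix}.
\label{Lax}
\end{equation}
Write $\nabla_x\bX=\bX_x-[\bU,\bX]$ and $\nabla_t\bX=\bX_t-[\bV,\bX]$. A solution is of \emph{finite type} if $\nabla_x\bX=\nabla_t\bX=0$ for some nonzero traceless matrix $\bX$ with entries in $\Omega(k)$. These are the algebro-geometric solutions, with singular spectral curves allowed.

\begin{Proposition}\label{main-2}
Every classical solution is of finite type. This remains true if the tower starts from the compositum $F_0=\Omega_1\Omega_2$ instead of $\CC$.
\end{Proposition}

We prove Proposition \ref{main-2} first and use it for Proposition \ref{main-1}.

\section{The sine-Gordon equation and some related properties}\label{sec-3}

\subsection{Recurrence relation}

This subsection is a form of the Pinkall--Sterling iteration \cite{PS-1989}. We call $(Q,J)$ a \emph{pair} if
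\begin{subequations}
\begin{align}
&Q_{xt}=h_+Q,\label{lin}\\
&J_x=-2pQ_x,\qquad J_t=-h_-Q.
\end{align}
\end{subequations}
Equation \eqref{lin} is the linearization of \eqref{SGh}. For a pair set $R=R(Q,J)=\frac14(Q_{xx}+2pJ)$. Since $(h_\pm)_x=2ph_\mp$, we have
\begin{equation}
4R_t=h_+Q_x+h_-J,\qquad R_{xt}=h_+R.
\label{Rt}
\end{equation}

Let a pair $(a,J)$ depend on $\lambda=k^2$, and put
\begin{equation}
\bX(a,J)=\begin{pmatrix}a&b/k\\c/k&-a\end{pmatrix},\qquad
b=\frac{J-a_x}{2},\quad c=\frac{J+a_x}{2},\quad \varrho=R(a,J)-\lambda a.
\label{X}
\end{equation}
Then
\begin{equation}
b_x=2pb-2R,\quad c_x=2R-2pc,\quad b_t=-\frac{ha}{2},\quad c_t=\frac{a}{2h},\quad 4R_t=hc-\frac bh.
\label{abc}
\end{equation}
With $\sigma_3=\mathrm{Diag}(1,-1)$, these relations give
\begin{equation}
\nabla_x\bX=\frac{2\varrho}{k}\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\nabla_t\bX=-\frac{\varrho_t}{\lambda}\,\sigma_3.
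\label{nablaX}
\end{equation}

Next, define series $\sa=\sum_{n\ge0}Q_n\lambda^{-n}$ and $\sJ=\sum_{n\ge0}J_n\lambda^{-n}$ by $Q_0=0$, $J_0=2$ and
\begin{equation}
4\lambda\sa=\sa_{xx}+2p\sJ,\qquad 4\lambda\sa^2+\sJ^2-\sa_x^2=4.
\label{rec}
\end{equation}
These relations determine $Q_1=p$, $J_1=-p^2$, $Q_2,J_2,\ldots$ in turn, as polynomials in $p$ and its $x$-derivatives.

\begin{Proposition}\label{prop-rec}
Each $(Q_n,J_n)$ is a pair. The solution $h$ is of finite type if and only if the $Q_n$ span a finite dimensional space over $\CC$. In that case there is a nonzero pair that is polynomial in $\lambda$ and has $\varrho=0$, and the coefficients of any such pair lie in $\CC[p,p_x,\ldots]$.
\end{Proposition}

\begin{proof}
Differentiating the second relation of \eqref{rec} in $x$ and using the first gives $\sJ_x=-2p\sa_x$. Suppose that $(Q_m,J_m)$ is a pair for $m<n$. By \eqref{Rt}, $\sa_{xt}=h_+\sa+O(\lambda^{-n-1})$ and $4\lambda\sa_t=h_+\sa_x+h_-\sJ+O(\lambda^{-n})$. The $t$-derivative of the second relation then reads $\sJ(\sJ_t+h_-\sa)=O(\lambda^{-n-1})$. Hence $(Q_n,J_n)$ is a pair.

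Suppose that $\sum_{j\ge0}f_jQ_{j+1}=0$ is a nontrivial linear relation, and put $f=\sum f_j\lambda^j$. The polynomial part of $f\cdot(\sa,\sJ)$ is a nonzero pair with $\varrho=0$. By \eqref{nablaX}, $h$ is of finite type.

Conversely, let $\nabla_x\bX=\nabla_t\bX=0$ with $\bX\ne0$ traceless and rational. The poles of $\bX$ are constants, since otherwise a derivation would raise their order. So we may assume that $\bX$ is polynomial. The matrices $\bX(k)+\sigma_3\bX(-k)\sigma_3$ and $k(\bX(k)-\sigma_3\bX(-k)\sigma_3)$ solve the same equations, and one of them is nonzero. Writing out its entries shows that it is $\bX(a,J)$ for a polynomial pair with $\varrho=0$.

Now, if a pair with $\varrho=0$ is a Laurent series in $\lambda^{-1}$, its top coefficient is $(0,\mathrm{const})$. By successive subtraction, $(a,J)=f\cdot(\sa,\sJ)$ with $f=\sum f_j\lambda^j\in\CC((\lambda^{-1}))$, and the polynomial part of $f$ is nonzero. The coefficient of $\lambda^{-1}$ in $a$ gives $\sum_{j\ge0}f_jQ_{j+1}=0$. Thus some $Q_{n+1}$ lies in the span $\mathcal S$ of $Q_1,\ldots,Q_n$. Finally, if $Q_m=\sum_{j=1}^ne_jQ_j$, then $J_m-\sum_{j=1}^n e_jJ_j$ is a constant $2e_0$, and so $Q_{m+1}=\sum_{j=0}^ne_jQ_{j+1}\in\mathcal S$.
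\end{proof}

\subsection{Darboux transformation}

We recall the elementary Darboux transformation (cf.\ \cite{MS-1991}). Let $k_0\in\CC^*$, and let $\ell\subset\Omega^2$ be a line that is stable under $\partial_x-\bU(k_0)$ and $\partial_t-\bV(k_0)$. It is spanned by a vector $(y,1)^T$, where $y\neq0$ and
\[
y_x=2py+k_0(1-y^2),\qquad 4k_0y_t=h-y^2/h.
\]
Put
\begin{equation}
h'=\frac{h}{y^2},\qquad \bT=\begin{pmatrix}-k_0/y&k\\k&-k_0y\end{pmatrix}.
\label{DT}
\end{equation}
Then $\bT_x+\bT\bU=\bU'\bT$ and $\bT_t+\bT\bV=\bV'\bT$, where $\bU',\bV'$ are formed with $h'$. So $h'$ is a solution, and conjugation by $\bT$ shows that it is of finite type if and only if $h$ is. Note that $|\bT|=k_0^2-k^2$ and $\ker\bT(k_0)=\ell$.

\subsection{Poles of solutions}

We compare leading terms in the manner of Rosenlicht \cite{R-1973}. Let $O\supset\CC$ be a discrete valuation ring with fraction field $L\subset\Omega$ and uniformizer $z$. Let $\nu$ be an extension of its valuation to $\overline L$, normalized by $\nu(z)=1$. We write $f\sim g$ for $\nu(f/g-1)>0$. If $\partial$ is a derivation of $\overline L$ with $\nu\ge0$ on $\partial O$, then for all nonzero $f\in\overline L$
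\begin{subequations}
\begin{align}
&\nu\Bigl(\frac{\partial f}{f}-\nu(f)\frac{\partial z}{z}\Bigr)>-1,\label{rule-1}\\
&\nu(\partial f)\ge\nu(f)\quad\text{if}\quad\nu(\partial z)\ge1.\label{rule-2}
\end{align}
\end{subequations}
Indeed, $f=z^{\nu(f)}(c_0+c_1z^{1/e}+\cdots+c_{e-1}z^{(e-1)/e})$, where the $c_i$ belong to an unramified extension of $O$ and $c_0$ is a unit. Then $\nu(\partial c_i)\ge0$, and both rules follow on differentiating.

Suppose that $\partial_x$ and $\partial_t$ are such derivations. We call $\nu$ \emph{transversal} if $\nu(z_x)=\nu(z_t)=0$.

\begin{Proposition}\label{prop-pole}
Let $\nu$ be transversal, let $h\in\overline L$ be a solution and let $Q\in\overline L$ satisfy \eqref{lin}. Then either $\nu(h)=0$ and $\nu(Q)\ge0$, or
\begin{equation}
\nu(h)=\pm2,\qquad h_+\sim\frac{2z_xz_t}{z^2},\qquad \nu(Q)\ge-1.
\label{pole}
\end{equation}
\end{Proposition}

\begin{proof}
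If $m=\nu(h)\ne0$, then \eqref{rule-1} gives $2p\sim mz_x/z$ and $h_-=2p_t\sim-mz_xz_t/z^2$. Hence $m=\pm2$, and $h_+$ is as stated. If $\alpha=\nu(Q)<0$, then $Q_{xt}\sim\alpha(\alpha-1)z_xz_tQ/z^2$. This contradicts \eqref{lin} when $\nu(h)=0$. Otherwise it gives $\alpha(\alpha-1)=2$, so $\alpha=-1$.
\end{proof}

\section{Classical solutions}\label{sec-4}

\subsection{Reduction to three kinds of steps}

By Appendix \ref{A:1}, a tower as in Proposition \ref{main-2} is contained in a chain of algebraically closed differential fields that starts from $\overline{\Omega_1\Omega_2}$. Each link has the form $E\subset\overline L$, where one of the following holds.
\begin{itemize}
\item[(I)] $L=E(\theta)$ with $\theta$ transcendental, and either $\theta_x,\theta_t\in E$ (an integral) or $\theta_x/\theta,\theta_t/\theta\in E$ (an exponential).
\item[(II)] $L/E$ is a Picard--Vessiot extension with a connected semisimple group.
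\item[(III)] $L=E(\zeta)$ is as in (c), where $\mathcal A$ is simple and $\zeta$ is a generic point of $\mathcal A$ over $E$.
\end{itemize}
Solutions in the starting field are of finite type by Appendix \ref{A:3}. It therefore suffices to show, in each of the three cases, that \emph{if all solutions in $E$ are of finite type, then so are all solutions in $\overline L$}.

Throughout this section $E$ is algebraically closed and contains $\Omega_1$ and $\Omega_2$. Thus
\begin{equation}
f\in\Omega\setminus E\quad\Longrightarrow\quad f_x\ne0\ \text{ and }\ f_t\ne0.
\label{nochar}
\end{equation}
This is the purpose of the large starting field. It excludes singularities along the characteristics of \eqref{SG}, to which Proposition \ref{prop-pole} does not apply.

\subsection{Integrals and exponentials}\label{sec-4.2}

In case (I), let $h\in\overline L$ be a solution. Then $F=L(h)$ is a differential field, and it is the function field of a smooth projective curve over $E$. Its places are of two kinds.

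Over $\theta=\infty$ take $z=1/\theta$, and in the exponential case take $z=\theta$ over $\theta=0$. We call these places \emph{tangential}. There \eqref{rule-2} applies to both derivations. Hence $p$ and all its derivatives are regular, and \eqref{SGh} forces $\nu(h)=0$. Over any other value $\theta_0\in E$ take $z=\theta-\theta_0$ for an integral and $z=\theta/\theta_0-1$ for an exponential. These places are transversal by \eqref{nochar}.

Fix a place $\mathfrak p$ over $\infty$. Let $W$ consist of those $f\in F$ that vanish at $\mathfrak p$, have $\nu(f)\ge-1$ at the zeros and poles of $h$, and are regular elsewhere. It is finite dimensional over $E$. If $f\in W$ has a pole, then $f_x$ and $f_t$ have valuation less than $-1$ there. So $f\in W$ and $\partial f\in W$ imply $f=0$, for $\partial=\partial_x$ and for $\partial=\partial_t$. By Proposition \ref{prop-fin}(i) in Appendix \ref{A:2}, the space
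\begin{equation}
\mathcal V=\{Q\in W:\ Q_{xt}=h_+Q\}
\label{calV}
\end{equation}
is finite dimensional over $\CC$.

By \eqref{rule-2}, evaluation at $\mathfrak p$ commutes with $\partial_x$ and $\partial_t$. Hence $h(\mathfrak p)\in E$ is a solution, and evaluation maps the $\CC$-span of the $Q_n[h]$ onto that of the $Q_n[h(\mathfrak p)]$. The image is finite dimensional by hypothesis, and the kernel lies in $\mathcal V$ by Proposition \ref{prop-pole}. By Proposition \ref{prop-rec}, $h$ is of finite type. This settles case (I).

The space $\mathcal V$ gives one more fact, which is needed for case (II). It requires no hypothesis on the solutions in $E$.

\begin{Proposition}\label{prop-def}
Let $\theta\notin E$ be an integral over $E$, let $h\in\overline{E(\theta)}$ be a solution, and put $\delta=\partial/\partial\theta$. Then there is a traceless matrix $\bA$ with entries in $E(\theta)(k)$ such that
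\begin{equation}
\begin{aligned}
&\nabla_x\bA=\delta\bU,\qquad \nabla_t\bA=\delta\bV,\qquad \bA(-k)=\sigma_3\bA(k)\sigma_3,\\
&\bA(\infty)=0,\qquad\text{all poles of $\bA(k)$ lie in $\CC^*$}.
\end{aligned}
\label{A-prop}
\end{equation}
\end{Proposition}

\begin{proof}
We first show that $h\in E(\theta)$. At any place over $\theta_0\in E$, expand $h$ in powers of $z^{1/e}$, where $z=\theta-\theta_0$. The substitution $z^{1/e}\mapsto e^{2\pi i/e}z^{1/e}$ commutes with both derivations. Since $\nu(h)\in\mathbb Z$, it sends $h$ to a solution $h\exp g$, where the series $g$ has only positive non-integer exponents. We have
\[
2g_{xt}=h(\exp g-1)-h^{-1}(\exp(-g)-1).
\]
If $g\ne0$ and $\alpha=\nu(g)$, then comparing leading terms as in Proposition \ref{prop-pole} gives $\alpha(\alpha-1)\in\{0,2\}$. This is impossible, so $g=0$. Thus $E(\theta,h)/E(\theta)$ is unramified over the affine line, and it is trivial by the Riemann--Hurwitz formula.

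Next let $Q\in\mathcal V$. By partial fractions there is a unique $J\in E(\theta)$, vanishing at $\infty$, such that $J+Q_x$ is regular at the poles of $h$, $J-Q_x$ is regular at the zeros of $h$, and $J$ is regular elsewhere. The function
\[
J_t+h_-Q=(J+Q_x)_t-Q/h=(J-Q_x)_t+hQ
\]
has no poles, by \eqref{pole}, and it vanishes at $\infty$. So it is zero. It follows that $(J_x+2pQ_x)_t=0$. Hence $J_x+2pQ_x$ lies in $E$, and it is zero because it vanishes at $\infty$. Therefore $(Q,J)$ is a pair.

By \eqref{Rt} and Proposition \ref{prop-pole}, $\mathcal RQ=R(Q,J)$ defines a $\CC$-linear operator on $\mathcal V$. Suppose $\mathcal RQ=0$ and put $c=(J+Q_x)/2$. By \eqref{abc}, $(hc)_x=0$. As before this gives $c=0$, and then $Q=2hc_t=0$. So $\mathcal R$ is invertible.

The derivation $\delta$ commutes with $\partial_x,\partial_t$, and so $Q=\delta h/h$ belongs to $\mathcal V$. Put
\[
a=\frac\lambda2(\mathcal R-\lambda)^{-1}Q,\qquad \bA=\bX(a,J)+\frac Q2\sigma_3,
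\]
where $J$ is attached to $a$ by the linear rule above. Here $\varrho=\lambda Q/2$, and \eqref{nablaX} gives
\[
\nabla_x\bA=\frac{Q_x}{2}\sigma_3=\delta\bU,\qquad
\nabla_t\bA=-\frac Q2[\bV,\sigma_3]=\delta\bV.
\]
Since $\dim\mathcal V<\infty$, the pair $(a,J)$ is rational in $\lambda$, with poles only at eigenvalues of $\mathcal R$. It vanishes at $\lambda=0$ and is regular at $\lambda=\infty$, where $a=-Q/2$. The remaining properties in \eqref{A-prop} follow.
\end{proof}

\subsection{Linear systems with a semisimple group}

In case (II), the Lie algebra $\mathfrak g$ of the Galois group acts on $\overline L$ by derivations that commute with $\partial_x,\partial_t$. Their common kernel is $E$. Suppose that some solution $h\in\overline L$ is not of finite type. We shall move it into $E$ by Darboux transformations, which gives a contradiction.

The algebra $\mathfrak g$ has a basis of nilpotent elements. Such an element $\delta$ generates a subgroup isomorphic to $(\CC,+)$. Over the fixed field $L'$ of this subgroup, $L=L'(\theta)$, where $\theta$ is an integral and $\delta=\partial/\partial\theta$. We apply Proposition \ref{prop-def} over $\overline{L'}$ and extend linearly. This gives a $\CC$-linear family $\bA_\delta$, $\delta\in\mathfrak g$, of traceless matrices over $\overline L(k)$ with the properties \eqref{A-prop}.

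The operators $\delta-\bA_\delta$ commute with $\partial_x-\bU$ and $\partial_t-\bV$. Consequently
\begin{equation}
\bA_{[\delta,\eta]}=\delta\bA_\eta-\eta\bA_\delta-[\bA_\delta,\bA_\eta],\qquad \delta,\eta\in\mathfrak g,
\label{flat}
\end{equation}
because the difference of the two sides is annihilated by $\nabla_x$ and $\nabla_t$, and $h$ is not of finite type.

Fix $k_0\in\CC^*$ and put $\kappa=k-k_0$. By a \emph{change of gauge} we mean conjugation of all these operators by a matrix over $\overline L((\kappa^{1/2}))$ whose determinant is a power of $\kappa^{1/2}$.

\begin{Proposition}\label{prop-nil}
Suppose that, in some gauge, $\bU$ and $\bV$ are regular at $\kappa=0$ and $\bA_\delta=\kappa^{-n}(\bB_\delta+O(\kappa^{1/2}))$ for all $\delta$, where $n>0$. Then the $\bB_\delta$ commute and are nilpotent.
\end{Proposition}

\begin{proof}
The coefficient of $\kappa^{-2n}$ in \eqref{flat} gives $[\bB_\delta,\bB_\eta]=0$. Since $\delta\bU$ and $\delta\bV$ are regular, $\nabla_x\bB_\delta=\nabla_t\bB_\delta=0$ at $\kappa=0$. Hence $\Tr(\bB_\delta\bB_\eta)\in\CC$.

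Suppose that one of these matrices, $\bB$, has $\Tr\bB^2\ne0$. Commuting traceless $2\times2$ matrices are proportional, so $\bB_\delta=\beta(\delta)\bB$ for a nonzero linear form $\beta:\mathfrak g\to\CC$. Also $2\Tr(\bB\,\eta\bB)=\eta\Tr\bB^2=0$ for every $\eta$. Multiply \eqref{flat} by $\bA_\delta$ and take the trace. The commutator drops out, and the coefficient of $\kappa^{-2n}$ gives
\[
\beta(\delta)\,\beta([\delta,\eta])\,\Tr\bB^2=0.
\]
Thus $\beta([\delta,\eta])=0$ for all $\delta$ outside a hyperplane, and hence for all $\delta$. This contradicts $[\mathfrak g,\mathfrak g]=\mathfrak g$.
\end{proof}

Suppose now that the largest pole order of the $\bA_\delta$ at $k_0$ is $m\ge1$. We lower it by a shearing of the kind used by Moser \cite{M-1960}. By Proposition \ref{prop-nil}, the leading coefficients are multiples of one nonzero nilpotent matrix $\bB_{\delta_0}$. Its kernel $\ell$ is stable under $\partial_x-\bU(k_0)$ and $\partial_t-\bV(k_0)$. Choose $\bG\in SL_2(\overline L)$ that maps $\ell$ to the first coordinate axis. In this gauge the $(2,1)$ entries of $\bU$ and $\bV$ are $O(\kappa)$, and
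\begin{equation}
\bA_\delta=\kappa^{-m}\begin{pmatrix}O(\kappa)&\beta_1(\delta)+O(\kappa)\\
\beta_2(\delta)\kappa+O(\kappa^2)&O(\kappa)\end{pmatrix},
\label{shear}
\end{equation}
where $\beta_1,\beta_2:\mathfrak g\to\overline L$ are linear and $\beta_1\ne0$. A further conjugation by $\mathrm{Diag}(\kappa^{1/2},1)$ keeps $\bU,\bV$ regular and gives
\[
\bA_\delta=\kappa^{\frac12-m}\left[\begin{pmatrix}0&\beta_1(\delta)\\\beta_2(\delta)&0\end{pmatrix}+O(\kappa^{1/2})\right].
\]
By Proposition \ref{prop-nil} again, $\beta_1(\delta)\beta_2(\delta)=0$ for all $\delta$. So $\beta_2=0$.

Return to the original gauge and apply the Darboux transformation \eqref{DT} defined by $\ell$. The solution $h'\in\overline L$ is not of finite type. The matrices
\[
\bA'_\delta=(\bT\bA_\delta+\delta\bT)\bT^{-1}
\]
are traceless and satisfy \eqref{A-prop} for $h'$. We can write $\bT=\bT_1\,\mathrm{Diag}(\kappa,1)\,\bG$ with $\bT_1$ regular and invertible at $\kappa=0$. By \eqref{shear} with $\beta_2=0$, the $\bA'_\delta$ have pole order at most $m-1$ at $k_0$. The same holds at $-k_0$ by symmetry, and the pole orders elsewhere are unchanged.

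After finitely many such transformations all the $\bA_\delta$ are free of poles. They vanish at $k=\infty$, so they are zero. Then $\delta\bV=0$ for all $\delta\in\mathfrak g$, and the transformed solution lies in $E$. It is not of finite type, contrary to the hypothesis. This settles case (II).

\subsection{Abelian functions}

In case (III), $L$ is the function field of $\mathcal A$ over $E$. On $L$, the derivation $\partial_x$ is the sum of the derivation acting on coefficients in $E$ and an invariant vector field $\mathsf v\in\mathrm{Lie}(\mathcal A)\otimes E$. In particular it preserves all local rings. By \eqref{nochar}, $\mathsf v\ne0$. The same remarks apply to $\partial_t$.

\begin{Proposition}\label{prop-ab}
Let $D\neq0$ be an effective divisor on $\mathcal A_E$ with local equations $f_i$, and let $\partial$ be $\partial_x$ or $\partial_t$. There is no $g\in L$ such that every $g-\partial f_i/f_i$ is regular on the domain of $f_i$.
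\end{Proposition}

\begin{proof}
Such a $g$ would make the class of the cocycle $\partial\ln(f_i/f_j)$ vanish in $H^1(\mathcal A_E,\mathcal O)$. This class depends only on the linear equivalence class of $D$.

We use standard facts on abelian varieties (see \cite{M-1970}). Since $\mathcal A$ is simple, $D$ is ample. The N\'eron--Severi group does not change under extension of an algebraically closed field, so $D$ is algebraically equivalent to an ample divisor $D_0$ defined over $\CC$. As $D_0$ defines an isogeny $\mathcal A\to\mathrm{Pic}^0(\mathcal A)$, $D$ is linearly equivalent to a translate of $D_0$ by a point of $\mathcal A(E)$. Translating $\zeta$ by such a point preserves the conditions in (III), so we may replace $D$ by $D_0$. The cocycle is now $\mathsf v\ln(f_i/f_j)$. Its class is the image of $\mathsf v$ under the differential of the isogeny, which is nonzero in characteristic zero.
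\end{proof}

Taking $g=0$, we see that every prime divisor of $\mathcal A_E$ is transversal. Let $h\in\overline L$ be a solution, and let $\mathcal X$ be the normalization of $\mathcal A_E$ in $F=L(h)$. If $h$ has no zeros or poles on $\mathcal X$, then $h\in E$ and we are done. Otherwise let $W$ consist of those $f\in F$ that have $\nu(f)\ge-1$ along the zeros and poles of $h$ and are regular elsewhere. This space is finite dimensional over $E$. It contains $1$ and, by Proposition \ref{prop-pole}, all the $Q_n$.

We verify condition (ii) of Proposition \ref{prop-fin} for $\partial_t$; the case of $\partial_x$ is symmetric. Let $f\in W$, $e\in E$ and $f_t-eh_+\in W$. If $e=0$, then $f$ has no poles by \eqref{rule-1}, and so $f\in E$. If $e\ne0$, we may take $e=1$. Then \eqref{rule-1} and \eqref{pole} give $f\sim-2z_x/z$ along every zero and pole of $h$.

For each prime divisor $Z$ of $\mathcal A_E$, fix an extension $\nu$ of its valuation to $\overline L$. Let $n_Z$ be the number of $L$-embeddings $\iota:F\to\overline L$ with $\nu(\iota h)\ne0$. The element $\Tr_{F/L}f+2n_Zz_x/z$ of $L$ has valuation greater than $-1$, and so it is regular along $Z$. Thus $g=-\frac12\Tr_{F/L}f$ and $D=\sum n_ZZ$ contradict Proposition \ref{prop-ab}.

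Hence the $Q_n$ span a finite dimensional space over $\CC$, and $h$ is of finite type. This settles case (III) and completes the proof of Proposition \ref{main-2}.

\section{Recovering the Sylvester equation}\label{sec-5}

The right hand side of \eqref{formula} is rational in $x$, $t$ and exponentials, so it is of closed form. For the converse, let $h=e^{i\phi}$ be of closed form.

\subsection{The spectral curve}\label{sec-5.1}

By Propositions \ref{main-2} and \ref{prop-rec} there is a nonzero polynomial pair $(a,J)$ with $R=\lambda a$. Take one of least degree $n$, normalized so that $b$ and $c$ are monic of degree $n$. Then $\deg a<n$. Since $\nabla_x\bX=\nabla_t\bX=0$, the polynomial
\[
\Delta(\lambda)=\lambda a^2+bc=-\lambda|\bX|
\]
has constant coefficients. It is monic of degree $2n$.

The polynomials $b$ and $\lambda a$ have no common root. Indeed, if $b(0)=0$, then \eqref{abc} gives $c(0)=a(0)=0$. If $b(\mu)=a(\mu)=0$, then $\Delta(\mu)=0$, so that $\mu\in\CC$ and $c(\mu)=b(\mu)+a_x(\mu)=0$. In either case the pair could be divided by a linear factor, contrary to the choice of $n$. By the last relation of \eqref{abc},
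\begin{equation}
b(0)/h=hc(0),\qquad \Delta(0)=(b(0)/h)^2\ne0.
\label{Delta0}
\end{equation}

\begin{Proposition}\label{prop-curve}
$\Delta=P^2$ for a monic polynomial $P\in\CC[\lambda]$.
\end{Proposition}

\begin{proof}
Write $\Delta=P^2\Delta_1$, where both factors are monic and $\Delta_1$ has $2g$ distinct simple roots. Suppose that $g\ge1$. The curve $y^2=\lambda\Delta_1(\lambda)$ has genus $g$ and carries the holomorphic differential $\omega=\lambda^{g-1}d\lambda/y$. We also regard $\omega$ as a form on its Jacobian $\mathcal J$.

Let $\mu_1,\ldots,\mu_n$ be the roots of $b$. Differentiating $b(\mu_j)=0$ and using \eqref{abc}, we get the Dubrovin equations (cf.\ \cite{GH-2003})
\[
b'(\mu_j)\,\mu_{j,x}=2\mu_ja(\mu_j)\ne0.
\]
So the roots are simple. Also $\Delta(\mu_j)=\mu_ja(\mu_j)^2\ne0$. The points $(\mu_j,\mu_ja(\mu_j)/P(\mu_j))$ lie on the curve. Let $\zeta\in\mathcal J(\Omega)$ be the sum of their images under the Abel map. Since $\lambda^{g-1}P$ is monic of degree $n-1$, Lagrange interpolation gives
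\begin{equation}
\omega(\zeta_x)=2\sum_{j=1}^n\frac{\mu_j^{g-1}P(\mu_j)}{b'(\mu_j)}=2.
\label{Abel}
\end{equation}

Since $h$ is of closed form, $\zeta$ is defined over the last field of a chain $\CC=E_0\subset E_1\subset\cdots$, where $E_{j+1}=\overline{L_j}$ and $L_j/E_j$ is a Picard--Vessiot extension. Suppose that a point of $\mathcal J(E_{j+1})$ has $\omega(\zeta_x)\in\CC^*$. Its conjugates over $L_j$ have the same value of $\omega(\zeta_x)$, and this quantity is additive in $\zeta$. So their sum is a point of $\mathcal J(L_j)$ with $\omega(\zeta_x)\in\CC^*$.

Now $L_j$ is a rational function field over $E_j$ (Appendix \ref{A:1}), and a rational map from a projective space to an abelian variety is constant. Thus $\mathcal J(L_j)=\mathcal J(E_j)$. Descending the chain from \eqref{Abel}, we reach a point of $\mathcal J(\CC)$ with $\omega(\zeta_x)\ne0$, which is absurd.
\end{proof}

By \eqref{Delta0}, $b(0)/h=hc(0)=\varepsilon P(0)$ with $\varepsilon=\pm1$. The symmetry $h(x,t)\mapsto-h(x,-t)$ sends $\bX(x,t)$ to $\bX(x,-t)$ and reverses $\varepsilon$. So it is enough to prove \eqref{formula} when $\varepsilon=1$.

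\subsection{The eigenfunction}

The matrix $k\bX$ has the simple eigenvalue $P(k^2)$, with eigenvector $(b,P-ka)^T$. Both entries are monic of degree $2n$ in $k$. Removing their greatest common divisor, we obtain an eigenvector $\psi=(\psi_1,\psi_2)^T$ whose entries are coprime monic polynomials in $\Omega[k]$ of the same degree $N$.

The operators $\partial_x-\bU$ and $\partial_t-\bV$ commute with $\bX$. Hence
\[
\psi_x-\bU\psi=f_1\psi,\qquad k(\psi_t-\bV\psi)=f_2\psi,
\]
where $f_1$ and $f_2$ are polynomials, because $\psi_1,\psi_2$ are coprime. Add the two components of the first relation and compare the coefficients of $k^{N+1}$ and $k^N$. This gives $f_1=-k$. By degrees, $f_2$ is independent of $k$. At $k=0$ we have $k\bX=P(0)\bH$, so that
\begin{equation}
\bH\psi(0)=\psi(0),\qquad\text{i.e.}\quad \psi_1(0)=h\psi_2(0)\ne0,
\label{psi0}
\end{equation}
and therefore $f_2=-\frac14$. Thus $\Psi(k)=e^{\xi(k)}\psi(k)$ solves \eqref{Lax}, and so does $\sigma_3\Psi(-k)$.

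The determinant of these two solutions is independent of $x$ and $t$. This means that
\[
w(k)=\tfrac12\bigl(\psi_1(k)\psi_2(-k)+\psi_2(k)\psi_1(-k)\bigr)
\]
belongs to $\CC[k]$. It is even, has leading term $(-1)^Nk^{2N}$, and $w(0)\ne0$. Choose a line through $0$ that avoids its roots. Then $w(k)=d(k)d(-k)$, where $d$ is monic of degree $N$ and has all its roots on one side of the line. Put
\[
\chi(k)=(-1)^N\frac{\psi_1(k)}{d(-k)}.
\]
Then $\chi(\infty)=1$, and \eqref{psi0} gives
\begin{equation}
h=\chi(0)^2.
\label{h-chi}
\end{equation}

Let $k_0$ be a root of $d$ of multiplicity $m$. Over the ring $\Omega[k]/(k-k_0)^m$, the vector $\Psi(k)$ has an invertible entry and the determinant of the two solutions vanishes. So $\sigma_3\Psi(-k)=\rho\,\Psi(k)$ for some $\rho$ in this ring, and \eqref{Lax} gives $\rho_x=\rho_t=0$. Collecting all the roots, we obtain $\rho\in\CC[k]$ with
\[
\psi_1(-k)\equiv\rho(k)e^{2\xi(k)}\psi_1(k)\pmod{d(k)}.
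\]
Put $\tilde\rho(k)=\rho(k)d(-k)/d(k)$. At the roots of $d$, the rational function $\chi(-k)$ has the same principal parts as $\tilde\rho(k)e^{2\xi(k)}\chi(k)$, and it has no other poles. Its partial fraction expansion is therefore equivalent to
\begin{equation}
\chi(l)=1-\sum_{d(k_0)=0}\mathop{\mathrm{Res}}_{k=k_0}\frac{\tilde\rho(k)e^{2\xi(k)}\chi(k)}{l+k}.
\label{chi-res}
\end{equation}

\subsection{Construction of $\bK$, $\bM$, $\br$ and $\bs$}

Identify $\CC^N$ with $\CC[k]/(d)$. Let $\bK$ be multiplication by $k$, let $\br_0$ be the class of $1$, and let $\bs_0^T$ be the linear form $f\mapsto\sum\mathrm{Res}\,\tilde\rho f$, the sum being over the roots of $d$. Then $\bK$ has a single Jordan block for each root of $d$, and it satisfies \eqref{nonres}. Define $\br,\bs$ by \eqref{rs}. Relation \eqref{chi-res} becomes
\begin{equation}
\chi(l)=1-\bs^T(l\bI+\bK)^{-1}\bu,\qquad \bu=\chi(\bK)\br.
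\label{chi-u}
\end{equation}

For a vector $\by$ put $f_{\by}(l)=\bs^T(l\bI+\bK)^{-1}\by$. This function is regular on $\mathcal E(\bK)$, so we may define $\bM$ by
\[
\bM\by=f_{\by}(\bK)\,\br.
\]
In the identity $lf_{\by}(l)+f_{\bK\by}(l)=\bs^T\by$, substitute $l=\bK$ and apply both sides to $\br$. The result is
\[
(\bK\bM+\bM\bK)\by=\br\,\bs^T\by,
\]
which is the Sylvester equation \eqref{SE}. The same operation on \eqref{chi-u} gives $(\bI+\bM)\bu=\br$.

By uniqueness for \eqref{SE}, $\bM=e^{\xi(\bK)}\bM_0e^{\xi(\bK)}$ with $\bM_0$ constant. As $\mathcal E(\bK)$ lies in an open half plane, $\bM\to0$ along a suitable ray in the complex $x$-plane. Hence the entire function $|\bI+\bM|$ is not identically zero, and \eqref{chi-u} gives
\[
\chi(0)=1-\bs^T\bK^{-1}(\bI+\bM)^{-1}\br=1-S^{(0,-1)}.
\]
Finally, the replacement $(\bK,\bM,\br,\bs)\mapsto(\bK^T,\bM^T,\bs,\br)$ preserves \eqref{SE}, \eqref{nonres} and \eqref{rs}, and it interchanges $S^{(0,-1)}$ and $S^{(-1,0)}$. Together with \eqref{h-chi} this yields \eqref{formula}. The proof of Proposition \ref{main-1} is complete.

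\section{Link to earlier results}\label{sec-6}

\subsection{Connection with other explicit formulas}

Proposition \ref{main-1} applies to a closed-form solution however it was found. Hirota's method, Wronskians, iterated B\"acklund transformations of a constant solution and any ansatz in elementary functions therefore all stay within \eqref{formula}. In particular, for a closed-form solution $e^{i\phi}$ is rational in $x$, $t$ and finitely many exponentials $e^{2k_jx+t/(2k_j)}$, and it extends meromorphically to $\CC^2$. If $e^{i\phi}$ is algebraic, then it equals $\varepsilon$, because for each $t$ it tends to $\varepsilon$ exponentially along a ray.

The linear equation $Q_{xt}=Q$ behaves quite differently. It has closed-form solutions such as $x^{-1/2}e^{2\sqrt{xt}}$ and $I_0(2\sqrt{xt})$, and functions of this kind never occur for \eqref{SG}.

\subsection{Connection with finite-gap integration}

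Pinkall and Sterling \cite{PS-1989} proved that doubly periodic solutions of the elliptic sinh-Gordon equation are of finite type. Their reason is that the $Q_n$ lie in the kernel of an elliptic operator on a torus. Krichever and Shiota \cite{KS-KP,KS-Toda} studied solutions of the Kadomtsev-Petviashvili and 2D Toda equations that are abelian functions along one independent variable. They controlled the poles of the formal wave function and showed, under some assumptions on the data, that these solutions are algebro-geometric. Sec.\ref{sec-4} borrows from both the idea of confining the higher flows to a finite dimensional space. In our setting the arguments of the exponentials and abelian functions need not be linear in any variable, and they may be nested to any depth. Case (II) needs the separate argument by Darboux transformations.

It is well known that rational spectral curves lead to solitons through linear conditions on a polynomial eigenfunction (see \cite{D-1979}). The last two parts of Sec.\ref{sec-5} follow that idea, in a form that allows all multiplicities.

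\subsection{Connection with the third Painlev\'e equation}

The reduction $h=y(xt)$ turns \eqref{SGh} into the third Painlev\'e equation of type $D_8$. Suppose that such an $h$ is classical, and hence of finite type. The normalized pair of least degree in Sec.\ref{sec-5.1} is unique, so the invariance of $h$ under $(x,t)\mapsto(\gamma x,t/\gamma)$ gives $\Delta(\lambda)=\gamma^{4n}\Delta(\lambda/\gamma^2)$ for $\gamma$ near $1$. By \eqref{Delta0}, $n=0$ and $h=\pm1$. This recovers the absence of transcendental classical solutions of that equation, which was proved by Ohyama, Kawamuko, Sakai and Okamoto \cite{OKSO-2006}.

\section{Conclusions and discussions}\label{sec-7}

We have proved that the solutions of the sine-Gordon equation generated by \eqref{SE} are, up to one discrete symmetry, exactly its closed-form solutions, and that all its classical solutions are of finite type. Three remarks describe the limits of these statements.

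First, step (c) cannot be admitted in Proposition \ref{main-1}. The elliptic travelling waves, and more generally the theta function solutions (see \cite{GH-2003}), are classical but have spectral curves of positive genus. We have not proved here a converse of Proposition \ref{main-2} for singular curves.

Second, the corresponding statement fails for the KdV formula $w=2(\ln|\bI+\bM|)_{xx}$ of \cite{XZZ-2014}. The function $w=-x/(6t)$ solves $w_t=w_{xxx}+6ww_x$, but it does not come from an entire $\tau$ function.

Finally, quadrature in this paper means integration of a closed 1-form. Definite integrals with parameters and Fredholm determinants are not covered. It would be interesting to know whether the Sylvester equation with a right hand side of higher rank is complete, in the above sense, for matrix sine-Gordon equations.

\begin{appendix}

\section{Refinement of towers}\label{A:1}

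We use the following facts from Kolchin's Galois theory of partial differential fields \cite[Chap.VI]{K-1973}. Let $E\subset\Omega$ be an algebraically closed differential field containing $\CC$.

\begin{itemize}
\item A step (b) over $E$ is a Picard--Vessiot extension $L/E$. Its group $G$ is a connected linear algebraic group over $\CC$, and $L$ is isomorphic to the function field of $G$ over $E$. In particular $L$ is a rational function field over $E$. The Lie algebra of $G$ acts by $E$-derivations that commute with $\partial_x,\partial_t$ and span all $E$-derivations of $L$ over $L$. Their common kernel in $\overline L$ is therefore $E$.
\item Closed subgroups correspond to intermediate differential fields, and normal subgroups to Picard--Vessiot subextensions. An extension with group $(\CC,+)$ is generated by an integral, and one with group $\CC^*$ by an exponential.
\item A step (c) over $E$ is a strongly normal extension whose group is an abelian subvariety of $\mathcal A$. It is generated by a point that is generic over $E$ on this subvariety and again satisfies the condition in (c).
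\end{itemize}

Given a tower, replace each $F_j$ by $\overline{\Omega_1\Omega_2F_j}$. Steps (a) disappear. In a step (b), the fixed field of the radical of $G$ is an extension of kind (II). The radical has a subnormal series with quotients $(\CC,+)$ and $\CC^*$, which gives links of kind (I). In a step (c), the abelian variety is isogenous to a product of simple ones. An isogeny changes the field only by an algebraic extension, so we obtain links of kind (III).

\section{A finiteness property of the linearized equation}\label{A:2}

\begin{Proposition}\label{prop-fin}
Let $E\subset F$ be differential subfields of $\Omega$ containing $\CC$, let $h\in F$ be a solution, and let $W\subset F$ be a finite dimensional $E$-subspace. Suppose that one of the following conditions holds for both $\partial=\partial_x$ and $\partial=\partial_t$:
\begin{itemize}
\item[{\rm(i)}] if $f\in W$ and $\partial f\in W$, then $f=0$;
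\item[{\rm(ii)}] $1\in W$, and if $f\in W$, $e\in E$ and $\partial f-eh_+\in W$, then $e=0$ and $f\in E$.
\end{itemize}
Then the solutions of \eqref{lin} in $W$ form a finite dimensional space over $\CC$.
\end{Proposition}

\begin{proof}
Let $f_1,\ldots,f_n$ be a basis of $W$ in case (i), and a basis of a complement of $E$ in $W$ in case (ii). Write $Q=e_0+\sum_{i\ge1}e_if_i$ with coefficients in $E$, where $e_0=0$ in case (i). Equation \eqref{lin} reads
\begin{equation}
e_{0,xt}+\sum e_{i,xt}f_i+\sum(e_{i,x}f_{i,t}+e_{i,t}f_{i,x})-e_0h_++\sum e_i(f_{i,xt}-h_+f_i)=0.
\label{expand}
\end{equation}
Let $\by$ be the vector with entries $e_0$ and $e_i,e_{i,x},e_{i,t}$ for $i\ge1$. All linear expressions below have coefficients in $E$ that do not depend on $Q$.

Apply to \eqref{expand} $E$-linear forms on $F$ that are dual to the $f_i$ and, in case (ii), vanish at $1$. This expresses each $e_{i,xt}$, $i\ge1$, linearly through $\by$.

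By hypothesis the $f_{i,t}$, together with $h_+$ in case (ii), are independent over $E$ modulo $W$. So \eqref{expand} modulo $W$ expresses $e_0$ and the $e_{i,x}$ linearly through the $e_j$ and $e_{j,t}$ with $j\ge1$. Differentiating in $x$, we express $e_{0,x}$ and the $e_{i,xx}$ through $\by$. By symmetry the same holds for $e_{0,t}$ and the $e_{i,tt}$.

Thus $\by_x$ and $\by_t$ are fixed linear functions of $\by$. Solutions of such a system that are independent over $\CC$ are independent over $E$. So the dimension is at most $3n+1$.
\end{proof}

\section{The starting field}\label{A:3}

Here we start the induction of Sec.\ref{sec-4} by showing that a solution $h\in\overline{\Omega_1\Omega_2}$ is of finite type.

The field $\Omega_2$ consists of $\partial_x$-constants, so it is linearly disjoint from $\Omega_1$ over $\CC$. Let $Y$ be a transcendence basis of $\Omega_2$ over $\CC$. Then $Y$ is algebraically independent over $\Omega_1$, and $h$ is algebraic over $L=\Omega_1(y_1,\ldots,y_m)$ for some $y_i\in Y$. The field $F=L(h)$ is stable under $\partial_x$, so it contains all the $Q_n$ and $J_n$. We bound their poles on the normalization in $F$ of the projective space $\mathbb P^m$ over $\Omega_1$.

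A prime divisor of $\mathbb P^m$ has the local equation $z=1/y_1$, or else an irreducible polynomial $z\in\Omega_1[y_1,\ldots,y_m]$ with one coefficient equal to $1$. If $z_x=0$, then \eqref{rule-2} shows that $p$ and its $x$-derivatives are regular over this divisor, and hence so are $Q_n$ and $J_n$.

Let $z_x\ne0$. The normalization of $z$ shows that $z$ does not divide $z_x$. Let $\nu$ be any extension to $\overline{\Omega_1\Omega_2}$ of the $z$-adic valuation of $\Omega_1(Y)$. Every valuation of $F$ over the divisor is the restriction of such a $\nu$. Irreducible polynomials over $\CC$ stay irreducible over $\Omega_1$, so $z$ divides no nonzero element of $\CC[Y]$. Hence $\nu$ is trivial on $\Omega_2$ as well as on $\Omega_1$, and \eqref{rule-1} applies to both derivations.

Among the nonzero sums $f=\sum u_iv_i$ with $u_i\in\Omega_1$, $v_i\in\Omega_2$ and $\nu(f)>0$, take one with the fewest terms, and scale it so that $u_1=v_1=1$. Then $f_x$ and $f_t$ are shorter sums. They are nonzero, since $f\notin\Omega_1\cup\Omega_2$. So $\nu(f_x)=\nu(f_t)=0$. Rule \eqref{rule-1} for $\partial_x$ gives $\nu(f)=1$, and for $\partial_t$ it then gives $\nu(z_t)=0$. Thus $\nu$ is transversal.

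By Proposition \ref{prop-pole} and $J_{n,t}=-h_-Q_n$, we have $\nu(Q_n)\ge-1$ and $\nu(J_n)\ge-2$, and both functions are regular if $\nu(h)=0$. Consequently all the $Q_n$ and $J_n$, and hence also the $Q_{n,x}$, lie in one finite dimensional $\Omega_1$-space $W$.

Since $\partial_t$ is $\Omega_1$-linear, the equation $\nabla_t\bX=0$ for a traceless matrix with coefficients in $W$ is a finite homogeneous system of linear algebraic equations over $\Omega_1(k)$. It has the nonzero solution $\bX(\sa,\sJ)$ over $\Omega_1((k^{-1}))$. It therefore has a nonzero solution that is polynomial in $k$.

Among all nonzero traceless solutions of $\nabla_t\bX=0$ over $\Omega[k]$, take one of least degree. Then $\bX(k_0)\ne0$ for every $k_0\in\Omega_1$. The lowest coefficient of any traceless power series solution commutes with $\bH$, so it equals $e\bH$ for a scalar $e$. Here $e\in\Omega_1$, because the determinant of a solution is independent of $t$. We may thus assume that $\bX(0)=\bH$. By successive subtraction, every traceless power series solution is $f\bX$ with $f\in\Omega_1[[k]]$.

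Since $\nabla_x$ and $\nabla_t$ commute, this applies to the polynomial matrix $\nabla_x\bX$. So $\nabla_x\bX=f\bX$, where $f\in\Omega_1[[k]]\cap\Omega(k)\subset\Omega_1(k)$. As $\bX$ has no zero in $\Omega_1$, $f$ is a polynomial. Finally $\partial_x|\bX|=2f|\bX|$. Comparing degrees shows that $f$ is independent of $k$, and $|\bX(0)|=-1$ then gives $f=0$. Hence $\nabla_x\bX=\nabla_t\bX=0$, and $h$ is of finite type.

\end{appendix}

\end{document}
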